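\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage{a4wide}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=black}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\1}{\mathds{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\cst}{\mathrm{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
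\newtheorem{assump}{Assumptions}
\numberwithin{equation}{section}

\title{Variance asymptotics for counting statistics of free fermions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Deleporte and Lambert on the variance of
bulk counting statistics of free fermions in $\R^n$, with its leading term of order
$\hbar^{1-n}\log(\hbar^{-1})$ and its remainder $\O(\hbar^{1-n})$. The proof uses no
Fourier integral operator, no pseudodifferential calculus and no Weyl law. A Duhamel
formula shows that each column of the Fermi projector is close in $L^2$ to the free
Bessel kernel, evaluated at the Jacobi distance, and the variance is then computed in
polar coordinates. The same estimate gives the joint central limit theorem, and bounds
of the sharp order for the entanglement entropy and for the trace norm of the commutator.
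\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a new and elementary proof of the asymptotic formula, due to
Deleporte and Lambert \cite{DL}, for the \emph{number variance} of free fermions in an
external potential. The one-particle Hamiltonian is
\[
H_\hbar:=-\hbar^2\Delta+V \qquad\text{on } L^2(\R^n),\qquad n\ge1,\quad \hbar\in(0,1],
\]
defined through its quadratic form. The potential $V$ and the \emph{Fermi energy} $\mu$
are fixed, and are subject to the following conditions.

\begin{assump}\label{ass:V}
The function $V\in L^1_{\rm loc}(\R^n)$ is real and bounded from below. The \emph{bulk}
$\D:=\{V<\mu\}$ is non-empty and bounded, and $V$ is smooth on an open set containing
$\D$.
\end{assump}

These are the hypotheses of \cite{DL}, except that we do not require $\nabla V\neq0$ on
$\partial\D$. Every $\psi$ in the range of the Fermi projector
\[
\Pi_{\hbar,\mu}:=\1(H_\hbar\le\mu)
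\]
satisfies $\hbar^2\|\nabla\psi\|^2\le(\mu-\inf V)\|\psi\|^2_{L^2(\D)}$, so this range has
finite dimension $N$ by Rellich's theorem. Choose a real orthonormal basis
$v_1,\dots,v_N$ of it, and write $\Pi_{\hbar,\mu}(x,y)=\sum_k v_k(x)v_k(y)$. In the ground
state, the positions $x_1,\dots,x_N$ of the fermions have the joint density
$\frac1{N!}\det[v_k(x_j)]^2$, and they form a determinantal point process $\X$. For a
bounded real function $F$, the linear statistic $\X(F)=\sum_jF(x_j)$ obeys the standard
identities
\begin{gather}
\label{eq:laplace}
\E\, e^{\zeta\X(F)}=\det\big[\langle v_j,e^{\zeta F}v_k\rangle\big]_{j,k=1}^N,
\qquad\zeta\in\C,\\
\label{eq:var}
\var\X(F)=\tfrac12\big\|[F,\Pi_{\hbar,\mu}]\big\|_{\J^2}^2
=\frac12\iint\big(F(x)-F(y)\big)^2\,\Pi_{\hbar,\mu}(x,y)^2\,\dd x\,\dd y .
\end{gather}
Here $\J^2$ denotes the Hilbert--Schmidt class; the trace class is denoted by $\J^1$. We
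study the case $F=f|_\Omega:=f\1_\Omega$, where $f$ is smooth and $\Omega\Subset\D$, and
we abbreviate $\X(\1_\Omega)$ to $\X(\Omega)$.

\subsection{Statement of results}

Our main purpose is to prove the following statement, which is \cite[Theorem 1]{DL}.

\begin{theorem}\label{thm:J2}
Under Assumptions \ref{ass:V}, consider an open set $\Omega\Subset\D$ with smooth
boundary and a real function $f\in C^\infty(\R^n)$. As $\hbar\to0$,
\[
\var\X(f|_\Omega)=\tfrac12\big\|[f|_\Omega,\Pi_{\hbar,\mu}]\big\|^2_{\J^2}
=(2\pi\hbar)^{1-n}\big(C_{\Omega,f}\log(\hbar^{-1})+\O(1)\big),
\]
with
\begin{equation}\label{eq:const}
C_{\Omega,f}:=\frac{\cst_{n-1}}{2\pi^2}\int_{\partial\Omega}
\big(\mu-V(\hat x)\big)^{\frac{n-1}2}f(\hat x)^2\,\dd\hat x .
\end{equation}
Here $\cst_k=\pi^{k/2}/\Gamma(\frac k2+1)$ is the volume of the unit ball of $\R^k$, and
$\dd\hat x$ is the surface measure $($the counting measure if $n=1)$.
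\end{theorem}

From there we recover the central limit theorem \cite[Theorem 2]{DL}.

\begin{theorem}\label{thm:clt}
Under Assumptions \ref{ass:V}, consider open sets $\Omega_1,\dots,\Omega_k\Subset\D$ with
smooth boundaries, such that $\partial\Omega_i\cap\partial\Omega_j$ has zero surface
measure whenever $i\ne j$. As $\hbar\to0$, the vector
\[
\bigg(\frac{\X(\Omega_j)-\E\,\X(\Omega_j)}
{\sqrt{(2\pi\hbar)^{1-n}\log(\hbar^{-1})}}\bigg)_{1\le j\le k}
\]
converges in law to a vector of independent centred Gaussian variables with variances
$C_{\Omega_j,1}$.
\end{theorem}

The method also applies to the \emph{entanglement entropy}
\[
\mathcal S_\Omega:=\tr\mathrm s(\1_\Omega\Pi_{\hbar,\mu}\1_\Omega),\qquad
\mathrm s(\lambda):=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda).
\]

\begin{theorem}\label{thm:J1}
Under Assumptions \ref{ass:V}, consider a non-empty open set $\Omega\Subset\D$ with smooth
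boundary. There are constants $c,C>0$ such that, for all small $\hbar$,
\[
\big\|[\Pi_{\hbar,\mu},\1_\Omega]\big\|_{\J^1}\le C\hbar^{1-n}\log(\hbar^{-1}),
\qquad
c\hbar^{1-n}\log(\hbar^{-1})\le\mathcal S_\Omega\le C\hbar^{1-n}\log(\hbar^{-1}).
\]
\end{theorem}

This contains \cite[Theorems 3 and 4]{DL}, where the upper bounds carry an additional
factor $\log(\hbar^{-1})$ for the trace norm and $\log\log(\hbar^{-1})$ for the entropy.
These factors have already been removed by Ma and Zheng \cite{MZ}. Thus in
Theorems~\ref{thm:J2}--\ref{thm:J1}, apart from the weaker hypothesis on $V$, it is the
proofs which are new.

The source of the simplification is an estimate on the kernel of $\Pi_{\hbar,\mu}$. Let
$d(x,y)$ be the distance on $\D$ for the \emph{Jacobi metric} $(\mu-V)\,\dd x^2$, whose
geodesics are the classical trajectories of energy $\mu$. Let $J_{n/2}$ be the Bessel
function of the first kind.

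\begin{theorem}\label{thm:kernel}
Under Assumptions \ref{ass:V}, let $Y\subset\D$ be compact. Let $\chi:\R_+\to[0,1]$ be
smooth, equal to $1$ near $0$, and supported in a sufficiently small neighbourhood of
$0$. For $y\in Y$, set
\[
K_y(x):=\big(\mu-V(y)\big)^{\frac n2}\,\chi(d(x,y))\,
\frac{J_{n/2}\big(d(x,y)/\hbar\big)}{\big(2\pi\hbar\, d(x,y)\big)^{n/2}},
\]
and $K_y=0$ outside $\D$. Then
\[
\sup_{y\in Y}\int_{\R^n}\big|\Pi_{\hbar,\mu}(x,y)-K_y(x)\big|^2\,\dd x=\O(\hbar^{1-n}).
\]
\end{theorem}

\subsection{Organisational remarks}

Subsections \ref{sec:spectral} and \ref{sec:widom} discuss earlier work and the origin of
the ideas that we use.

Section \ref{sec:kernel} proves Theorem \ref{thm:kernel}. We split the Dirac mass at $y$
into a part which is almost below the Fermi energy, namely $K_y$, and a part which is
almost above it. The tools are the Gauss lemma, Plancherel's formula and the spectral
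theorem.

Section \ref{sec:var} proves Theorem \ref{thm:J2} by inserting $K_y$ in \eqref{eq:var}.
The only further input is the behaviour of $J_{n/2}$ at $0$ and at infinity. The proof of
the main theorem ends in Subsection~\ref{sec:radial}, and Theorem \ref{thm:clt} is
deduced in Subsection \ref{sec:clt}.

Section \ref{sec:tr} proves Theorem \ref{thm:J1}, using in addition the finite speed of
propagation of waves. It plays no role in the proofs of the other theorems.

Appendix \ref{sec:elliptic} contains the proof of a routine elliptic estimate.

\subsection{Relation to estimates of the spectral function}\label{sec:spectral}

The original proof of Theorem \ref{thm:J2}, in \cite[Sections 2 and 4]{DL}, is the only
one that we know of. It starts from a parametrix for the Schr\"odinger propagator. A
bound on the number of eigenvalues in windows of size $\hbar$ and several trace-norm
estimates allow one to replace $\Pi_{\hbar,\mu}$ with a Fourier integral operator. The
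variance then becomes an oscillatory integral in $4n+4$ variables, whose amplitude is
discontinuous in both position and energy. This integral is reduced by stationary phase
and evaluated when $\Omega$ is a ball; diffeomorphisms and a partition of unity give the
general case. None of these steps is needed below.

The closest precedent for Theorem \ref{thm:kernel} is due to Lapointe, Polterovich and
Safarov \cite[Section 2.1]{LPS}, who proved the same kind of $L^2$ estimate for the
Laplacian of a compact Riemannian manifold. Their argument rests on the Hadamard
parametrix for the wave kernel and on the local Weyl law with sharp remainder. Their
theorem does not cover $H_\hbar$, and we do not use it.

Our proof of Theorem \ref{thm:kernel} combines two classical ideas. The first is to
evaluate a radial Euclidean kernel at the geodesic distance, as in the first step of
Hadamard's construction \cite[Section 17.4]{Hor}. The second is that an operator which
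almost intertwines two self-adjoint operators almost preserves their spectral subspaces.
This principle underlies the theorems of Davis and Kahan \cite{DK}, and it can be
expressed by Heinz's semigroup formula for the Sylvester equation, see \cite{BR}. Ma and
Zheng \cite[Section 2]{MZ} apply that formula on dyadic energy shells, together with the
sharp Weyl law, to compare two Schr\"odinger operators whose potentials agree near
$\overline\D$. Here we compare $H_\hbar$ directly with the free Laplacian. We stop the
semigroups at time $\hbar^{-1}$, and no eigenvalue count is required.

\subsection{Widom asymptotics \& entanglement entropy}\label{sec:widom}

Theorem \ref{thm:J2} with $f=1$ is the case $g(\lambda)=\lambda(1-\lambda)$ of a
Widom-type formula for $\tr g(\1_\Omega\Pi_{\hbar,\mu}\1_\Omega)$. For
translation-invariant projectors, the variance was computed by Gioev and Klich \cite{GK},
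and Widom's conjecture was proved by Sobolev \cite{Sob}. When the kernel is explicit, it
is well known that the logarithm arises by integrating the tail of its square against the
volume of a boundary layer; see for instance \cite{LMO} for the harmonic ensemble on the
sphere. Subsections \ref{sec:layer} and \ref{sec:radial} are a computation of this type.

For Schr\"odinger operators, the Widom formula has recently been established in
\cite{MZ} for continuous functions $g$ with power decay at $0$ and $1$. This gives the
exact leading term of $\mathcal S_\Omega$, which is more than Theorem \ref{thm:J1}
asserts. The remainder in \cite{MZ} is $o(\hbar^{1-n}\log(\hbar^{-1}))$, and for $n\ge2$
the proof takes Theorem \ref{thm:J2} as an input. The present article therefore also
shortens the route to that result.

\section{Approximation of the Fermi projector: Proof of Theorem \ref{thm:kernel}}
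\label{sec:kernel}

\subsection{Notation}\label{sec:not}

We write $H=H_\hbar$ and $\Pi=\Pi_{\hbar,\mu}$, and $\|\cdot\|$ is the $L^2$ norm or the
operator norm. The compact set $Y\subset\D$ is fixed. Constants never depend on $\hbar$,
on the point $y\in Y$, or on the parameters $t,\eta,\lambda$ which appear below. The
following conventions hold until the end of the article.

\begin{enumerate}[leftmargin=*]
\item We normalise $\mu=0$ and put $q:=-V$. Thus $q$ is smooth and positive on the open
set $\D$. The space $C_c^\infty(\D)$ lies in the domain of $H$, and $H$ acts on it as
$-\hbar^2\Delta-q$.

\item The semiclassical inverse Fourier transform and Sobolev norms are
\[
\check b(z):=\frac1{(2\pi\hbar)^n}\int e^{i\frac{z\cdot\xi}\hbar}b(\xi)\,\dd\xi,
\qquad
\|u\|_k:=\|(1-\hbar^2\Delta)^{k/2}u\| .
\]
By Plancherel's formula,
$\|\check b\|_k^2=(2\pi\hbar)^{-n}\int(1+|\xi|^2)^k|b(\xi)|^2\dd\xi$.

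\item The model operator is $H_0:=-\hbar^2\Delta-1$, with symbol
$\epsilon(\xi):=|\xi|^2-1$. Its Fermi projector is the convolution with
\begin{equation}\label{eq:K}
K(z):=\frac1{(2\pi\hbar)^n}\int_{|\xi|<1}e^{i\frac{z\cdot\xi}\hbar}\,\dd\xi
=\frac{J_{n/2}(|z|/\hbar)}{(2\pi\hbar|z|)^{n/2}} .
\end{equation}

\item Let $\kappa=\kappa_y:z\mapsto\exp_y(q(y)^{-1/2}z)$ be the normal coordinates at $y$
for the metric $q\,\dd x^2$. This map is smooth in $(y,z)$. We fix a small open ball $B$
centred at $0$ such that, for every $y\in Y$, $\kappa_y$ is a diffeomorphism from $2B$
onto an open subset of $\D$. Uniformly for $z\in B$,
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa_y(z)=y+q(y)^{-\frac12}z+\O(|z|^2),\qquad |\kappa_y(z)-y|\asymp|z|,\\
\det D\kappa_y(z)=q(y)^{-\frac n2}+\O(|z|).
\end{gathered}
\end{equation}
By the Gauss lemma \cite[Chapter 6]{Lee}, the function $d=d(\cdot,y)$ equals
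$|\kappa_y^{-1}|$ on $\kappa_y(2B)$, and its Euclidean gradient satisfies
$|\nabla d|^2=q$ there, except at the point $y$.

\item We view the cutoff $\chi$ as a radial function in $C_c^\infty(B)$. For a function
or distribution $u$ with compact support in $B$, let $\kappa_*u$ be $u\circ\kappa^{-1}$,
extended by zero. Set
\[
Tu:=q(y)^{\frac n2}\,\kappa_*(\chi u).
\]
With this normalisation, $TK=K_y$ and $T\delta_0=\delta_y$.
\end{enumerate}

If $P$ is a spectral projector of $H$ for a set of energies which is bounded from above,
then $P$ maps $L^2(\R^n)$ continuously to $C^\infty(\D)$, by elliptic regularity. For a
distribution $w$ with compact support in $\D$, we may therefore define $Pw\in L^2(\R^n)$
by $\langle\psi,Pw\rangle=\langle P\psi,w\rangle$. For example,
$\Pi\delta_y=\Pi(\cdot,y)$. Appendix \ref{sec:elliptic} proves this regularity, along
with the following bound.

\begin{lem}\label{lem:elliptic}
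For $\lambda\ge1$, $\alpha\in C_c^\infty(B)$ and any distribution $u$ with
$\|u\|_{-n}<\infty$,
\[
\big\|\1(H\le\lambda)\,\kappa_*(\alpha u)\big\|\le C\lambda^n\|\alpha\|_{C^n}\|u\|_{-n}.
\]
\end{lem}

\subsection{An approximate intertwining relation}

On radial functions, $T$ almost intertwines $H_0$ with $A:=q(y)^{-1}H$.

\begin{lem}\label{lem:inter}
There are functions $\alpha_j,\beta_j,\gamma\in C_c^\infty(B)$, independent of $\hbar$ and
bounded in every $C^k$ uniformly for $y\in Y$, such that for every radial
$u\in C^\infty(\R^n)$,
\[
(AT-TH_0)u=\kappa_*\Big(\sum_{j=1}^n\alpha_j\,z_jH_0u
+\hbar^2\sum_{j=1}^n\beta_j\,\partial_ju+\hbar^2\gamma u\Big).
\]
\end{lem}

\begin{proof}
The function $d^2=|\kappa^{-1}|^2$ is smooth, and $d^2=q(y)|x-y|^2+\O(|x-y|^3)$. Hence the
smooth function $\theta:=\frac12\Delta(d^2)-nq$ vanishes at $y$. By Taylor's formula there
are smooth vector fields $\mathbf a,\mathbf b$, which also depend smoothly on $y$, with
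\[
q\circ\kappa=q(y)+\mathbf a\cdot z,\qquad\theta\circ\kappa=\mathbf b\cdot z .
\]
Since $|\nabla d|^2=q$, we have $d\,\Delta d=(n-1)q+\theta$. Write the radial function
$v=\chi u$ as $U(|z|)$, so that $\kappa_*v=U(d)$. Away from $y$,
\[
\Delta\big(U(d)\big)=q\Big(U''(d)+\frac{n-1}dU'(d)\Big)+\frac\theta d\,U'(d)
=\kappa_*\big((q\circ\kappa)\Delta v+\mathbf b\cdot\nabla v\big),
\]
and the two extreme terms agree at $y$ too, by continuity. Consequently,
\[
H\kappa_*v=\kappa_*\big((q(y)+\mathbf a\cdot z)H_0v-\hbar^2\,\mathbf b\cdot\nabla v\big).
\]
It remains to substitute $\nabla v=\chi\nabla u+u\nabla\chi$ and
$H_0v=\chi H_0u-2\hbar^2\nabla\chi\cdot\nabla u-\hbar^2u\Delta\chi$.
\end{proof}

\subsection{Splitting the Dirac mass at the Fermi energy}

The next proposition is the central step of the article.

\begin{prop}\label{prop:split}
For every $\eta\in[\hbar,1]$ and $y\in Y$,
\[
\big\|\1(H\le\eta)(\delta_y-K_y)\big\|+\big\|\1(H\ge-\eta)K_y\big\|
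\le C\hbar^{-\frac n2}\eta^{\frac12}.
\]
\end{prop}

\begin{proof}
We treat the two terms together. For $t\ge0$, set
\[
P_\pm:=\1(\pm H\le\eta),\qquad
b_t^\pm:=e^{-t|\epsilon|}\,\1_{\{\pm\epsilon>0\}},\qquad
u_t^\pm:=\check b_t^\pm .
\]
Then $u_0^+=\delta_0-K$ and $u_0^-=K$, so we must bound $\|P_\pm Tu_0^\pm\|$. For $t>0$,
the function $u_t^\pm$ is smooth and radial, and $\partial_tu_t^\pm=\mp H_0u_t^\pm$.

We first estimate the terms produced by Lemma \ref{lem:inter}. The function $b_t^\pm$
jumps across the sphere $\{\epsilon=0\}$, but $\epsilon\, b_t^\pm$ is Lipschitz, so that
its gradient has no singular part. Therefore the functions
\[
u_t^\pm,\qquad\hbar\partial_ju_t^\pm,\qquad\hbar^{-1}z_jH_0u_t^\pm
\]
are of the form $\check b$, where $b$ is respectively
\[
b_t^\pm,\qquad i\xi_jb_t^\pm,\qquad
i\partial_j(\epsilon\, b_t^\pm)=2i\xi_j(1-t|\epsilon|)\,b_t^\pm .
\]
In each case $|b|^2\le4(1+|\xi|^2)e^{-t|\epsilon|}$. Since
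$|\epsilon(\xi)|\ge\big||\xi|-1\big|$, we get
\[
\|\check b\|_{-n}^2
\le C\hbar^{-n}\int_0^\infty\Big(\frac r{1+r^2}\Big)^{n-1}e^{-t|r-1|}\,\dd r
\le C\hbar^{-n}t^{-1}.
\]
Moreover, $\|P_\pm\kappa_*(\alpha\check b)\|\le C\|\alpha\|_{C^n}\|\check b\|_{-n}$ for
$\alpha\in C_c^\infty(B)$. For the sign $+$, this is Lemma~\ref{lem:elliptic} with
$\lambda=1$. For the sign $-$, it holds because $b$ is supported in the unit ball, whence
$\|\check b\|\le2^{n/2}\|\check b\|_{-n}$. By Lemma \ref{lem:inter}, we obtain for all
$t>0$
\begin{equation}\label{eq:two}
\|P_\pm Tu_t^\pm\|\le C\hbar^{-\frac n2}t^{-\frac12},\qquad
\|P_\pm(AT-TH_0)u_t^\pm\|\le C\hbar^{1-\frac n2}t^{-\frac12}.
\end{equation}

Now consider the curve
\[
w_t:=e^{\pm tA}P_\pm Tu_t^\pm\in L^2(\R^n),\qquad0\le t\le\eta^{-1}.
\]
On this interval, the spectral theorem gives
$\|e^{\pm tA}P_\pm\|\le e^{t\eta/q(y)}\le C$. The curve is continuous at $t=0$: indeed
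$u_t^-\to u_0^-$ in $L^2$, while $\|u_t^+-u_0^+\|_{-n}\to0$ and Lemma \ref{lem:elliptic}
applies. For $t>0$, the map $t\mapsto Tu_t^\pm$ is smooth with values in $C_c^\infty(\D)$,
and
\[
\partial_tw_t=\pm e^{\pm tA}P_\pm(AT-TH_0)u_t^\pm .
\]
Hence, by \eqref{eq:two},
\[
\|P_\pm Tu_0^\pm\|\le\|w_{1/\eta}\|+\int_0^{1/\eta}\|\partial_tw_t\|\,\dd t
\le C\hbar^{-\frac n2}\big(\eta^{\frac12}+\hbar\eta^{-\frac12}\big).
\]
As $\eta\ge\hbar$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
We have
\[
\Pi(\cdot,y)-K_y=\Pi(\delta_y-K_y)-(1-\Pi)K_y .
\]
Since $\Pi\le\1(H\le\hbar)$ and $1-\Pi\le\1(H\ge-\hbar)$, Proposition \ref{prop:split}
with $\eta=\hbar$ shows that both terms have norm $\O(\hbar^{(1-n)/2})$.
\end{proof}

\section{Variance asymptotics: Proof of Theorem \ref{thm:J2}}\label{sec:var}

From now on, $Y$ is a compact neighbourhood of $\overline\Omega$ in $\D$. We write
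$r_\Omega(y):=\dist(y,\partial\Omega)$, and $\nu$ is the outer unit normal to
$\partial\Omega$. The points of $\Omega$ close to the boundary have the tubular
coordinates
\begin{equation}\label{eq:tube}
y=\hat x-s\nu(\hat x),\qquad\hat x\in\partial\Omega,\quad s=r_\Omega(y),\qquad
\dd y=(1+\O(s))\,\dd s\,\dd\hat x .
\end{equation}
We recall from \cite[(10.7.3) and (10.17.3)]{DLMF} that $J_{n/2}(s)=\O(s^{n/2})$ as
$s\to0$, and that
\begin{equation}\label{eq:bessel}
J_{n/2}(s)^2=\frac{1+\cos\big(2s-\frac{(n+1)\pi}2\big)}{\pi s}+\O(s^{-2})
\qquad\text{as }s\to\infty .
\end{equation}
By \eqref{eq:K}, this gives $K(z)^2\le C\hbar^{1-n}(\hbar+|z|)^{-n-1}$. Then by
\eqref{eq:kappa}, for $y\in Y$ and $r\ge0$,
\begin{equation}\label{eq:tail}
K_y(x)^2\le\frac{C\hbar^{1-n}}{(\hbar+|x-y|)^{n+1}},\qquad
\int_{|x-y|\ge r}K_y(x)^2\,\dd x\le\frac{C\hbar^{1-n}}{\hbar+r}.
\end{equation}

There are three steps.
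\begin{itemize}[leftmargin=*]
\item In Subsection \ref{sec:replace}, we replace $\Pi(x,y)$ with $K_y(x)$ in the variance.
\item In Subsection \ref{sec:layer}, we integrate over $y$, keeping the normal coordinate
$z$ of $x$ fixed.
\item In Subsection \ref{sec:radial}, we integrate over $z$.
\end{itemize}

\subsection{Step 1: Reduction to the Bessel kernel}\label{sec:replace}

\begin{lem}\label{lem:replace}
One has
$\displaystyle\var\X(f|_\Omega)=\int_\Omega f(y)^2\int_{\Omega^c}K_y(x)^2\,\dd x\,\dd y
+\O(\hbar^{1-n})$.
\end{lem}

\begin{proof}
By \eqref{eq:var} and the symmetry of the kernel,
\[
\var\X(f|_\Omega)=\int_\Omega f(y)^2\int_{\Omega^c}\Pi(x,y)^2\,\dd x\,\dd y
+\frac12\int_\Omega\int_\Omega(f(x)-f(y))^2\,\Pi(x,y)^2\,\dd x\,\dd y .
\]
Write $\Pi(\cdot,y)=K_y+E_y$, so that $\|E_y\|^2\le C\hbar^{1-n}$ by Theorem
\ref{thm:kernel}. In the second term, the inner integral is at most
\[
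C\int_\Omega|x-y|^2K_y(x)^2\,\dd x+C\|E_y\|^2\le C\hbar^{1-n},
\]
by \eqref{eq:tail}. In the first term, $|x-y|\ge r_\Omega(y)$. For each $y\in\Omega$, the
Cauchy--Schwarz inequality and \eqref{eq:tail} give
\[
\bigg|\int_{\Omega^c}\big(\Pi(x,y)^2-K_y(x)^2\big)\dd x\bigg|
\le2\|K_y\|_{L^2(\Omega^c)}\|E_y\|+\|E_y\|^2
\le C\hbar^{1-n}\big(r_\Omega(y)^{-\frac12}+1\big).
\]
By \eqref{eq:tube}, the function $r_\Omega^{-1/2}$ is integrable on $\Omega$.
\end{proof}

\begin{rem}
It matters here that Theorem \ref{thm:kernel} is uniform in $y$. Applying the
Cauchy--Schwarz inequality in both variables at once would lose a factor
$\sqrt{\log(\hbar^{-1})}$ in the remainder.
\end{rem}

\subsection{Step 2: Volume of the boundary layer}\label{sec:layer}

The change of variables $x=\kappa_y(z)$ and Fubini's theorem give
\begin{equation}\label{eq:fubini}
\int_\Omega f(y)^2\int_{\Omega^c}K_y(x)^2\,\dd x\,\dd y=\int_B\chi(z)^2K(z)^2G(z)\,\dd z,
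\end{equation}
where the function
\[
G(z):=\int_\Omega\1\{\kappa_y(z)\notin\Omega\}\,f(y)^2q(y)^n\det D\kappa_y(z)\,\dd y
\]
does not depend on $\hbar$.

\begin{lem}\label{lem:layer}
Uniformly for $z\in B$,
\[
G(z)=\int_{\partial\Omega}f(\hat x)^2q(\hat x)^{\frac{n-1}2}
\big(z\cdot\nu(\hat x)\big)_+\,\dd\hat x+\O(|z|^2).
\]
\end{lem}

\begin{proof}
Since $G$ is bounded, we may assume that $z$ is small. Fix $C_0\ge\sup_Yq^{-1/2}$ such
that $|\kappa_y(z)-y|\le C_0|z|$. Only the points $y=\hat x-s\nu(\hat x)$ with
$0<s\le C_0|z|$ can contribute to $G(z)$. For all such points, \eqref{eq:kappa} and
\eqref{eq:tube} yield
\begin{gather*}
f(y)^2q(y)^n\det D\kappa_y(z)\,\dd y
=\big(f(\hat x)^2q(\hat x)^{\frac n2}+\O(|z|)\big)\dd s\,\dd\hat x,\\
\kappa_y(z)=\hat x-s\nu(\hat x)+q(\hat x)^{-\frac12}z+\O(|z|^2).
\end{gather*}
The signed distance to $\partial\Omega$, taken negative in $\Omega$, is smooth near
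$\partial\Omega$ and has gradient $\nu(\hat x)$ at $\hat x$. Its value at $\kappa_y(z)$ is
therefore
\[
q(\hat x)^{-\frac12}\,z\cdot\nu(\hat x)-s+\O(|z|^2).
\]
Thus, for each $\hat x$, the set of $s\in(0,C_0|z|]$ for which $\kappa_y(z)\notin\Omega$
has measure $q(\hat x)^{-1/2}(z\cdot\nu(\hat x))_++\O(|z|^2)$. We conclude by integrating
over $\hat x$.
\end{proof}

\subsection{Step 3: The radial integral}\label{sec:radial}

For a unit vector $\nu$, one has $\int_{\Sph^{n-1}}(\omega\cdot\nu)_+\dd\omega=\cst_{n-1}$,
as one sees by projecting a hemisphere onto the unit ball of $\nu^\perp$ (for $n=1$, both
sides equal $1$). By Lemma \ref{lem:layer} and \eqref{eq:const},
\[
\int_{\Sph^{n-1}}G(r\omega)\,\dd\omega=2\pi^2C_{\Omega,f}\,r+\O(r^2).
\]
We compute \eqref{eq:fubini} in polar coordinates. Since
$|z|^{n+1}K(z)^2\le C\hbar^{1-n}$, the term $\O(r^2)$ contributes $\O(\hbar^{1-n})$. By
Lemma \ref{lem:replace} and \eqref{eq:K},
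\begin{align*}
\var\X(f|_\Omega)
&=\frac{2\pi^2C_{\Omega,f}}{(2\pi\hbar)^n}\int_0^\infty\chi(r)^2J_{n/2}(r/\hbar)^2\,\dd r
+\O(\hbar^{1-n})\\
&=(2\pi\hbar)^{1-n}\Big(\pi C_{\Omega,f}\int_0^\infty\chi(\hbar s)^2J_{n/2}(s)^2\,\dd s
+\O(1)\Big).
\end{align*}
By \eqref{eq:bessel}, $\int_0^RJ_{n/2}(s)^2\dd s=\pi^{-1}\log R+\O(1)$ as $R\to\infty$.
Since $\1_{[0,c]}\le\chi^2\le\1_{[0,C]}$ for some $c,C>0$, the last integral equals
$\pi^{-1}\log(\hbar^{-1})+\O(1)$. Theorem \ref{thm:J2} is proved. \qed

\subsection{Gaussian fluctuations; Proof of Theorem \ref{thm:clt}}\label{sec:clt}

Here we take $Y$ to contain all the sets $\Omega_j$, and we put
$\Theta:=(2\pi\hbar)^{1-n}\log(\hbar^{-1})$.

\begin{lem}\label{lem:cov}
If $\partial\Omega_1\cap\partial\Omega_2$ has zero surface measure, then
$\cov(\X(\Omega_1),\X(\Omega_2))=o(\Theta)$.
\end{lem}

\begin{proof}
Polarising \eqref{eq:var} and using the symmetry of the kernel,
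\[
|\cov(\X(\Omega_1),\X(\Omega_2))|
\le\int_{\Omega_1}\int_{\Omega_1^c}|\1_{\Omega_2}(x)-\1_{\Omega_2}(y)|\,
\Pi(x,y)^2\,\dd x\,\dd y .
\]
Where the integrand is non-zero, the segment $[x,y]$ meets both boundaries, so that
$|x-y|\ge R(y):=\max(r_{\Omega_1}(y),r_{\Omega_2}(y))$. By Theorem \ref{thm:kernel} and
\eqref{eq:tail}, the double integral is at most
$C\hbar^{1-n}\int_{\Omega_1}(\hbar+R(y))^{-1}\dd y$. In the coordinates \eqref{eq:tube}
for $\Omega_1$, the triangle inequality gives $s+r_{\Omega_2}(\hat x)\le3R(y)$. Hence
\[
\int_{\Omega_1}\frac{\dd y}{\hbar+R(y)}
\le C+C\int_{\partial\Omega_1}\log\Big(1+\frac1{\hbar+r_{\Omega_2}(\hat x)}\Big)\dd\hat x .
\]
Once divided by $\log(\hbar^{-1})$, the last integrand is bounded, and it tends to $0$ for
every $\hat x\notin\partial\Omega_2$. The claim follows by dominated convergence.
\end{proof}

That a diverging variance leads to Gaussian fluctuations for determinantal processes goes
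back to \cite{CL,Sos}. We need a version without any growth condition on the mean, since
for $n=1$ the mean is exponentially larger than the variance. It follows from a
commutator bound on the Laplace transform, of the kind used by Breuer and Duits
\cite{BD}. We include the proof.

\begin{lem}\label{lem:gauss}
Let $F$ be real with $|F|\le1$. For $\zeta\in\C$ with $|\zeta|\le\frac14$,
\[
\Lambda(\zeta):=\log\E\, e^{\zeta(\X(F)-\E\X(F))}
=\big(\tfrac12\zeta^2+\O(|\zeta|^3)\big)\var\X(F),
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $M(\zeta)$ be the operator $\Pi e^{\zeta F}\Pi$ on the range of $\Pi$. For
$|\zeta|\le\frac12$, we have $\|M-1\|\le\sqrt e-1<\frac23$, so $\|M^{-1}\|\le3$. By
\eqref{eq:laplace}, $\Lambda=\log\det M-\zeta\tr(\Pi F\Pi)$ is analytic on this disc. From
$M'=\Pi F\Pi M+\Pi F(1-\Pi)e^{\zeta F}\Pi$, we get
\[
|\Lambda'(\zeta)|=\big|\tr\big(\Pi F(1-\Pi)e^{\zeta F}\Pi M^{-1}\big)\big|
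\le3\,\|[\Pi,F]\|_{\J^2}\|[\Pi,e^{\zeta F}]\|_{\J^2}\le6\var\X(F).
\]
The last step uses \eqref{eq:var} and
$|e^{\zeta F(x)}-e^{\zeta F(y)}|\le|F(x)-F(y)|$. Since $\Lambda(0)=\Lambda'(0)=0$ and
$\Lambda''(0)=\var\X(F)$, the lemma follows from Cauchy's estimates.
\end{proof}

Let $F=\sum_ja_j\1_{\Omega_j}$, with real coefficients such that $\sum_j|a_j|\le1$. By
Theorem \ref{thm:J2} and Lemma~\ref{lem:cov},
$\Theta^{-1}\var\X(F)\to\sum_ja_j^2C_{\Omega_j,1}$. As $\Theta\to\infty$, Lemma
\ref{lem:gauss} shows that for every $t\in\R$,
\[
\Lambda\big(it\Theta^{-1/2}\big)\to-\frac{t^2}2\sum_ja_j^2C_{\Omega_j,1}.
\]
Thus the joint characteristic function converges to that of the announced Gaussian
vector, which proves Theorem \ref{thm:clt}. \qed

\section{Trace norm \& entropy bounds: Proof of Theorem \ref{thm:J1}}\label{sec:tr}

As in \cite{DL,MZ}, the logarithm will come from a sum over dyadic scales. We choose the
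pieces of $\Pi$ so that their kernels have finite range, following the method of Cheeger,
Gromov and Taylor \cite{CGT}. Set
\[
a:=\sqrt{1-\inf V}>1,\qquad W:=\sqrt{H+a^2},\qquad\text{so that}\quad\Pi=\1_{[-a,a]}(W).
\]
We use the finite speed of propagation in the following form \cite[Section 3]{CS}: if
$0\le U\in L^1_{\rm loc}(\R^n)$, then $\1_S\cos(t\sqrt{-\Delta+U})\1_{S'}=0$ whenever
$\dist(S,S')>|t|$. If $g$ is even, continuous and integrable, and its Fourier transform
$\hat g$ is supported in $[-\eta^{-1},\eta^{-1}]$, then
$g(W)=\frac1{2\pi}\int\hat g(t)\cos(tW)\dd t$. Taking $U=\hbar^{-2}(V+a^2)$, we obtain
\begin{equation}\label{eq:range}
\1_S\,g(W)\,\1_{S'}=0\qquad\text{if }\dist(S,S')>\hbar/\eta .
\end{equation}
Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$ and with $\hat\rho$ supported
in $[-1,1]$, and put
\[
\rho_\eta(s):=\eta^{-1}\rho(s/\eta),\qquad p_\eta(s):=\big(1+|s-a|/\eta\big)^{-2n-1}.
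\]

\subsection{A trace-norm estimate at one scale}

\begin{lem}\label{lem:scale}
Let $\eta\in[\hbar,1]$, and let $S$ be a measurable set such that
$S^+:=\{\dist(\cdot,S)\le2\hbar/\eta\}$ is contained in $Y$. If $g$ is a Borel function
with $|g|\le p_\eta^2$ on $\R_+$, then
\[
\|\1_S\,g(W)\|_{\J^1}\le C\hbar^{-n}\eta\,|S^+| .
\]
\end{lem}

\begin{proof}
For $\tau\ge\hbar$, let $Q_\tau:=\1(|W-a|\le\tau)$. Then $Q_\tau\le\1(|H|\le\tau')$, where
$\tau'=\tau(2a+\tau)$. We apply Proposition \ref{prop:split} at scale $\tau'$ if
$\tau'\le1$, and Lemma \ref{lem:elliptic} with $\lambda=\tau'$ and $u=\delta_0$ otherwise.
In both cases,
\[
\|Q_\tau\delta_y\|^2\le C\hbar^{-n}\tau(1+\tau)^{4n},\qquad y\in Y .
\]
Now $\|\1_{S^+}Q_\tau\|_{\J^2}^2=\int_{S^+}\|Q_\tau\delta_y\|^2\dd y$ and
$p_\eta(W)^2\le C\sum_{k\ge0}2^{-(4n+2)k}Q_{2^k\eta}$. Summing over $k$,
\begin{equation}\label{eq:HS}
\|\1_{S^+}p_\eta(W)\|_{\J^2}^2\le C\hbar^{-n}\eta\,|S^+| .
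\end{equation}
Let $m(s):=(p_\eta*\rho_\eta)(s)+(p_\eta*\rho_\eta)(-s)$. The ratio of $p_\eta(s-\eta u)$
to $p_\eta(s)$ lies between $(1+|u|)^{-2n-1}$ and $(1+|u|)^{2n+1}$, and
$p_\eta(-s)\le p_\eta(s)$ for $s\ge0$. Hence $m\asymp p_\eta$ on $\R_+$. Since
\eqref{eq:range} applies to $m$,
\[
\1_S\,g(W)=\big(\1_S\,m(W)\big)\big(\1_{S^+}(g/m)(W)\big).
\]
Both $m$ and $|g/m|$ are at most $Cp_\eta$ on $\R_+$, so \eqref{eq:HS} bounds the
Hilbert--Schmidt norm of each factor.
\end{proof}

\subsection{Summation over scales and entanglement entropy}

Choose $r_0\in(0,1]$ such that $\{\dist(\cdot,\Omega)\le r_0\}\subset Y$. For small
$\hbar$, let $L$ be the largest integer with $2^{L+2}\hbar\le r_0$. Define
\[
\phi_j:=\1_{[-a,a]}*\rho_{2^{-j}},\qquad g_0:=\phi_0,\qquad
g_j:=\phi_j-\phi_{j-1}\quad(1\le j\le L),\qquad g_*:=\1_{[-a,a]}-\phi_L .
\]
Then $\Pi=\sum_{j=0}^Lg_j(W)+g_*(W)$. The rapid decay of $\rho$ gives
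$|g_j|\le Cp_{2^{-j}}^2$ and $|g_*|\le Cp_{2^{-L}}^2$ on $\R_+$.

Let $S_j:=\{y\in\Omega:r_\Omega(y)\le2^{j+1}\hbar\}$. The neighbourhood of $S_j$ of radius
$2^{j+1}\hbar$ is contained in $Y$ and has volume $\O(2^j\hbar)$. By \eqref{eq:range} and
Lemma \ref{lem:scale}, both with $\eta=2^{-j}$,
\[
\|\1_\Omega\,g_j(W)\1_{\Omega^c}\|_{\J^1}=\|\1_{S_j}g_j(W)\1_{\Omega^c}\|_{\J^1}
\le C\hbar^{-n}\,2^{-j}\,2^j\hbar=C\hbar^{1-n}.
\]
Lemma \ref{lem:scale} with $S=\Omega$ and $\eta=2^{-L}=\O(\hbar)$ also gives
$\|\1_\Omega\,g_*(W)\|_{\J^1}\le C\hbar^{1-n}$. The operator
$Z:=\1_\Omega\Pi\1_{\Omega^c}$ therefore satisfies
\begin{equation}\label{eq:Z}
\|Z\|_{\J^1}\le C(L+2)\hbar^{1-n}\le C\hbar^{1-n}\log(\hbar^{-1}).
\end{equation}
Since $[\Pi,\1_\Omega]=Z^*-Z$, this is the first assertion of Theorem \ref{thm:J1}.

For the entropy, observe that $ZZ^*=\1_\Omega\Pi\1_\Omega-(\1_\Omega\Pi\1_\Omega)^2$, and
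that $\lambda(1-\lambda)\le\mathrm s(\lambda)\le C\sqrt{\lambda(1-\lambda)}$ on $[0,1]$.
Consequently,
\[
\var\X(\Omega)=\|Z\|_{\J^2}^2\le\mathcal S_\Omega\le C\|Z\|_{\J^1}.
\]
The upper bound now follows from \eqref{eq:Z}, and the lower bound from Theorem
\ref{thm:J2}, because $C_{\Omega,1}>0$. \qed

\appendix

\section{Interior elliptic estimates: Proof of Lemma \ref{lem:elliptic}}
\label{sec:elliptic}

We claim that for $\phi\in C_c^\infty(\D)$, $k\in\N_0$, $\lambda\ge1$ and $\psi$ in the
range of $\1(H\le\lambda)$,
\begin{equation}\label{eq:elliptic}
\|\phi\psi\|_k\le C_{\phi,k}\lambda^k\|\psi\| .
\end{equation}
This is clear for $k=0$. Suppose that it holds at order $k$ for all $\phi$. In the sense
of distributions,
\[
(1-\hbar^2\Delta)(\phi\psi)=\phi H\psi+(1+q)\phi\psi+\hbar^2(\Delta\phi)\psi
-2\hbar^2\operatorname{div}(\psi\nabla\phi).
\]
Taking the norm $\|\cdot\|_{k-1}$ and using $\hbar\le1$, we find
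\[
\|\phi\psi\|_{k+1}\le\|\phi H\psi\|_k+\|(1+q)\phi\psi\|_k+\|(\Delta\phi)\psi\|_k
+2\sum_j\|(\partial_j\phi)\psi\|_k .
\]
The vector $H\psi$ is again in the range of $\1(H\le\lambda)$, and
$\|H\psi\|\le C\lambda\|\psi\|$ because $H\ge\inf V$. This proves \eqref{eq:elliptic} at
order $k+1$. In particular, by Sobolev embedding, $\1(H\le\lambda)$ maps $L^2(\R^n)$
continuously to $C^\infty(\D)$.

Now take $\phi=1$ on the compact set $\bigcup_{y\in Y}\kappa_y(\overline B)$. For $\psi$
as above, a change of variables gives
\begin{align*}
|\langle\psi,\kappa_*(\alpha u)\rangle|
&=\big|\big\langle\overline\alpha\,(\det D\kappa)\,(\phi\psi)\circ\kappa,\,u\big\rangle\big|\\
&\le C\|\alpha\|_{C^n}\|\phi\psi\|_n\|u\|_{-n}
\le C\lambda^n\|\alpha\|_{C^n}\|u\|_{-n}\|\psi\| .
\end{align*}
The first inequality follows from the chain rule, since
$\|w\|_n\asymp\sum_{|\gamma|\le n}\|(\hbar\partial)^\gamma w\|$ uniformly in $\hbar$.
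Taking the supremum over $\|\psi\|=1$ proves Lemma \ref{lem:elliptic}. \qed

\end{document}
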